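\documentclass[11pt]{article}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\nb}{\nabla}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{A short construction of Navier-Stokes flows\\ in intermediate spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bradshaw, Chernobai and Tsai on local and global weak solutions of the Navier-Stokes equations in the spaces $F^2_{\al,\la}$, which lie between uniformly local $L^2$ and Herz spaces. The data are truncated by Poincar\'e's homotopy formula, which turns out to be bounded in all the relevant norms at once, and the covering arguments are replaced by one application of Fubini's theorem. All parameters are treated together, and the local result needs no decay of the data.
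\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the Cauchy problem in $\R^3$ for the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_t u-\Delta u+u\cdot\nb u+\nb p=0,\qquad \div u=0,\qquad u(0)=u_0,
\end{equation}
when $u_0$ has infinite energy. Leray's theory \cite{Leray} was extended to data in $L^2_\uloc$ by Lemari\'e-Rieusset \cite{LR}, see also \cite{KiSe,KwTs}, and to weighted and Herz spaces in \cite{BK,BKT,FDLR}. Bradshaw, Chernobai and Tsai \cite{BCT} joined these two settings by a scale of spaces in which they proved local and global existence. Later, Balakrishna, Kukavica and O\.za\'nski \cite{BKO} proved local existence, without decay, for more general families of balls with the normalization $\la=2$ below. Our aim is a short proof of the existence theorem of \cite{BCT}. We begin with its definitions.

\begin{defn}\label{def.F}
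Let $0\le\al\le1$ and $0\le\la\le2$. For $R\ge1$ put
\[
r(x)=r_R(x)=\tfrac18\max\{R,|x|\}^\al,\qquad B_x=B(x,r(x)),\qquad
\|f\|_{F(R)}^2=\sup_{x\in\R^3}\frac1{r(x)^\la}\int_{B_x}|f|^2 .
\]
We write $F=F^2_{\al,\la}$ for the space of $f\in L^2_\loc(\R^3)$ with $\|f\|_{F(1)}<\infty$, and $\mathring F$ for the closure of $C_c^\infty$ in $F$.
\end{defn}

The norms $\|\cdot\|_{F(R)}$ are all equivalent. Indeed, for two values of $R$ the balls $B_x$ agree when $|x|$ is large, and the remaining ones lie in a compact set, which is covered by finitely many balls of either family.

If $B$ is a ball with center $x_B$, we let $B^*$ and $B^{**}$ be its dilates about $x_B$ by the factors $\frac98$ and $\frac54$. With $K_{ij}(y)=\partial_i\partial_j(4\pi|y|)^{-1}$, we define for a matrix field $f$ and $x\in B^*$
\[
\begin{split}
G^Bf(x)={}&-\tfrac13f_{ii}(x)+\mathrm{p.v.}\!\int_{B^{**}}K_{ij}(x-y)f_{ij}(y)\,dy\\
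&+\int_{\R^3\setminus B^{**}}\big[K_{ij}(x-y)-K_{ij}(x_B-y)\big]f_{ij}(y)\,dy .
\end{split}
\]

\begin{defn}\label{def.sol}
A pair $(u,p)$ is a \textbf{local energy solution} on $[0,T_+)$ with data $u_0$ if the following hold for every $T<T_+$ and every ball $B$.
\begin{enumerate}[\upshape(i)]
\item $u\in L^\infty(0,T;L^2(B))\cap L^2(0,T;H^1(B))$, $p\in L^{3/2}(B\times(0,T))$, and the equations in \eqref{NS} hold in the sense of distributions.
\item $u:[0,T]\to L^2(B)$ is weakly continuous, and $u(t)\to u_0$ in $L^2(B)$ as $t\to0$.
\item For every $t\le T$ and every nonnegative $\phi\in C_c^\infty(\R^3\times[0,T])$,
\begin{equation}\label{LEI}
\begin{split}
\int|u(t)|^2\phi(t)&+2\int_0^t\!\!\int|\nb u|^2\phi\le\int|u_0|^2\phi(0)\\
&+\int_0^t\!\!\int\Big(|u|^2(\partial_t\phi+\Delta\phi)+(|u|^2+2p)\,u\cdot\nb\phi\Big).
\end{split}
\end{equation}
\item There is $p_B\in L^{3/2}(0,T)$ such that $p=G^B(u\otimes u)+p_B(t)$ on $B^*\times(0,T)$.
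\end{enumerate}
\end{defn}

This is \cite[Definition 1.2]{BCT}, except that in (iii) we ask for more by allowing $\phi$ to be nonzero at the ends of the time interval.

\begin{thm}\label{main}
There are absolute constants $c,C_0>0$ with the following property. Let $0\le\al\le1$ and $0\le\la\le2$, let $u_0\in F$ be divergence free, and set
\begin{equation}\label{TR}
T_R=c\,\Big(R^{-2\al}+R^{2\al(\la-2)}\|u_0\|_{F(R)}^4\Big)^{-1},\qquad T_+=\sup_{R\ge1}T_R .
\end{equation}
\begin{enumerate}[\upshape(a)]
\item There is a local energy solution on $[0,T_+)$ with data $u_0$ such that, for every $R\ge1$,
\begin{equation}\label{apriori}
\sup_{z\in\R^3}\frac1{r(z)^\la}\bigg(\sup_{t<T_R}\int_{B_z}|u(t)|^2+\int_0^{T_R}\!\!\int_{B_z}|\nb u|^2\bigg)\le C_0\|u_0\|_{F(R)}^2 .
\end{equation}
In particular $u\in L^\infty(0,T;F)$ for every $T<T_+$.
\item We have $T_+=\infty$ if $\al>0$ and
\begin{equation}\label{vanishing}
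\lim_{R\to\infty}R^{\al(\la-2)}\|u_0\|_{F(R)}^2=0 .
\end{equation}
Condition \eqref{vanishing} holds automatically if $u_0\in\mathring F$ and $(3-\la)\al\ge1$.
\item If $u_0\in\mathring F$, then $u$ is a weakly continuous map from $[0,T_+)$ into the Banach space $\mathring F$. It is continuous in norm at every time at which it is continuous into $L^2_\loc$, and these times include $t=0$ and almost every $t$.
\end{enumerate}
\end{thm}

\emph{Comments on Theorem \ref{main}:}
\begin{enumerate}
\item For $u_0\in\mathring F$ this is \cite[Theorem 1.3]{BCT}. The times and the a priori bound \cite[(5.4)]{BCT} there are \eqref{TR} and \eqref{apriori} with $R=2^n$. The restriction $\al>0$ in (b) loses nothing: for $\al=0$, \eqref{vanishing} says that $u_0=0$, and the zero solution is global.

\item In \cite{BCT} the regularity in time is written $u\in C(0,T;F(R))$. The argument there gives boundedness in $F(R)$, with the weak continuity that belongs to the definition of a solution, and does not address continuity in norm. We therefore read this assertion in the weak sense, and (c) proves somewhat more. We do not prove norm continuity at \emph{every} time. That would exclude a jump of the local energy at a singular time, which to our knowledge is open even for Leray solutions with data in $C_c^\infty$; see \cite{LeSh}.
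\end{enumerate}

As in \cite{BCT}, we approximate $u_0$ by data of finite energy, estimate the resulting solutions through \eqref{LEI} in the manner of \cite{LR,JS,BK,BKT}, and pass to the limit. Most of the work in \cite{BCT} goes into two geometric problems, and this is where our proof differs.

The first problem is to approximate $u_0$ by divergence-free fields in $L^2$. It is solved in \cite[Lemmas 2.4 and 2.5]{BCT} by estimating the Bogovskii kernel over a lattice of balls. For balls of sublinear growth, \cite{BKO} gives up the divergence constraint and develops an auxiliary linear theory. We instead cut off the vector potential given by Poincar\'e's lemma. That potential is an average of dilates of $u_0$, and a contraction towards the origin maps $B_z$ into another ball of the family, which is no larger. So Minkowski's inequality suffices (Lemma \ref{lem.trunc}). Cutting off a potential is an old device. Zelik \cite[Appendix 1]{Zelik} does it with the stream function in $L^2_\uloc(\R^2)$, and \cite[Lemma 2.8]{DK} is a related approximation in Lorentz spaces. The $L^2$ boundedness of Poincar\'e's operator is also known, see \cite{GD}. What we add is its boundedness in $F(R)$, uniformly in $R$.

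The second problem is to add up the contributions of balls of different sizes, both in the pressure and in \eqref{vanishing}. In \cite[Lemmas 2.1, 2.2, 2.10, 3.1 and 3.2]{BCT} this is done by covering annuli and counting, region by region. We integrate over the centers of the balls instead (Lemma \ref{lem.avg}). This standard averaging trick shows that $|u|^2$ behaves like the density $r^{\la-3}$, a comparison function that already appears in the second proof of \cite[Lemma 2.10]{BCT}.

Apart from standard inequalities and the Aubin-Lions lemma, we use only the classical existence theorem for data in $L^2$, which is stated in Section \ref{sec4}. Section \ref{sec2} contains the facts about $F$, Section \ref{sec3} the pressure estimate, and Section \ref{sec4} the a priori bound. Parts (a) and (b) of Theorem \ref{main} are proved in Section \ref{sec5}, and part (c) in Section \ref{sec6}. The letter $C$ denotes absolute constants, independent in particular of $c$ and $R$.

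\section{Properties of the intermediate spaces}\label{sec2}

The function $r=r_R$ is radial, its minimum is $r_*=R^\al/8$, and
\begin{equation}\label{geom}
|r(x)-r(y)|\le\tfrac18|x-y|,\qquad s\,r(x)\le r(sx)\le r(x)\quad(0\le s\le1).
\end{equation}
If $y\in B_x$, then $|x-z|\le|y-z|+r(x)\le|y-z|+r(z)+\frac18|x-z|$ for any $z$. Thus
\begin{equation}\label{near}
y\in B_x\quad\Longrightarrow\quad|x-z|\le\tfrac87\big(r(z)+|y-z|\big).
\end{equation}

\begin{lem}[Truncation]\label{lem.trunc}
Let $v\in F$ be divergence free. There are divergence-free fields $v^k\in L^2(\R^3)$, $k\ge1$, such that $v^k=v$ on $B(0,k)$ and $\|v^k\|_{F(R)}\le C\|v\|_{F(R)}$ for all $R\ge1$.
\end{lem}

\begin{proof}
Let $Hv(x)=\int_0^1s\,v(sx)\,ds$. By Minkowski's inequality, for any ball $B(z,\rho)$,
\[
\|Hv\|_{L^2(B(z,\rho))}\le\int_0^1s^{-1/2}\|v\|_{L^2(B(sz,s\rho))}\,ds .
\]
Taking $z=0$ shows that $H$ is continuous on $L^2_\loc$. Now take $\rho=r(z)$. By \eqref{geom} we have $B(sz,sr(z))\subset B_{sz}$ and $r(sz)\le r(z)$, so
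\[
\|Hv\|_{F(R)}\le2\|v\|_{F(R)} .
\]
For a smooth divergence-free $v$ we have $\div Hv=0$, and therefore
\[
\curl(Hv\times x)=2Hv+x\cdot\nb Hv=\int_0^1\frac d{ds}\big(s^2v(sx)\big)\,ds=v .
\]
By mollification, $\curl(Hv\times x)=v$ for every divergence-free $v\in L^2_\loc$. Fix $\chi\in C_c^\infty(\R^3)$ equal to $1$ on $B(0,1)$, let $\chi_k=\chi(\cdot/k)$, and put
\[
v^k=\curl(\chi_k\,Hv\times x)=\chi_kv+\nb\chi_k\times(Hv\times x).
\]
This field is divergence free, has compact support, and equals $v$ on $B(0,k)$. Since $|x||\nb\chi_k|\le C$, it satisfies $|v^k|\le C(|v|+|Hv|)$.
\end{proof}

For $f\ge0$ we write
\[
mf(x)=\frac1{r(x)^\la}\int_{B_x}f,\qquad\text{so that}\qquad\|v\|_{F(R)}^2=\sup m(|v|^2).
\]

\begin{lem}[Averaging]\label{lem.avg}
Let $f,h,\tilde h\ge0$ be measurable, with $h(y)\le\tilde h(x)$ whenever $y\in B_x$. Then
\[
\int fh\,dy\le C\int mf(x)\,\tilde h(x)\,r(x)^{\la-3}\,dx .
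\]
\end{lem}

\begin{proof}
By Fubini's theorem, the integral on the right is at least
\[
\int f(y)h(y)\bigg(\int_{\{x:\,y\in B_x\}}r(x)^{-3}\,dx\bigg)dy .
\]
If $|x-y|<r(y)/2$, then $r(y)/2<r(x)<2r(y)$ by \eqref{geom}, and in particular $y\in B_x$. So the inner integral is at least $1/C$.
\end{proof}

\begin{lem}[Large scales]\label{lem.large}
If $(3-\la)\al\ge1$, then every $v\in\mathring F$ satisfies \eqref{vanishing}.
\end{lem}

\begin{proof}
For $v\in C_c^\infty$ we have $R^{\al(\la-2)}\|v\|_{F(R)}^2\le CR^{-2\al}\|v\|_{L^2}^2\to0$. By density, it is enough to show that
\[
R^{\al(\la-2)}\|v\|_{F(R)}^2\le C\qquad\text{whenever }\|v\|_{F(1)}\le1 .
\]
The balls with center $|z|\ge R$ are the same in the two norms, and $R^{\al(\la-2)}\le1$. The other balls have radius $\rho=R^\al/8\ge r_1(z)$. We apply Lemma \ref{lem.avg} for the radius function $r_1$, with $h=\one_{B(z,\rho)}$ and $\tilde h=\one_{B(z,3\rho)}$, as \eqref{near} permits. The hypothesis gives $r_1(x)^{\la-3}\le C/|x|$, so
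\[
\int_{B(z,\rho)}|v|^2\le C\int_{B(z,3\rho)}\frac{dx}{|x|}\le C\rho^2\le CR^{\al(2-\la)}\rho^\la .\qedhere
\]
\end{proof}

\section{Pressure estimate}\label{sec3}

The interaction between different balls is described by one positive operator,
\[
Sg(z)=\int w_z(x)\max\Big\{1,\frac{|z|}{|x|}\Big\}^2g(x)\,dx,\qquad w_z(x)=\frac{r(z)}{(r(z)+|x-z|)^4}.
\]

\begin{lem}\label{lem.S}
For bounded measurable $g\ge0$,
\[
\sup Sg\le C\sup g,\qquad\limsup_{|z|\to\infty}Sg(z)\le C\limsup_{|x|\to\infty}g(x).
\]
\end{lem}

\begin{proof}
For $|x|\ge|z|/2$ the kernel is at most $4w_z(x)$, and $\int w_z=C$. For $|x|<|z|/2$ we have $w_z(x)\le8|z|^{-3}$, so the kernel is at most $8|z|^{-1}|x|^{-2}$. Hence $S1\le C$, and $S\one_{B(0,N)}(z)\le CN/|z|$ when $|z|\ge2N$. Both claims follow.
\end{proof}

\begin{lem}[Pressure estimate]\label{lem.p}
Let $f$ be a matrix field and $g=m|f|$. For $B=B_z$ and $r=r(z)$,
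\begin{align}
\int_{B^{**}}|f|&\le Cr^\la Sg(z),\label{p1}\\
\|G^Bf\|_{L^{3/2}(B^*)}&\le C\|f\|_{L^{3/2}(B^{**})}+Cr_*^{-1}r^\la Sg(z).\label{p2}
\end{align}
For an arbitrary ball $B$, with a constant depending on $B$ and $R$,
\begin{equation}\label{p3}
\|G^Bf\|_{L^{3/2}(B^*)}\le C_{B,R}\big(\|f\|_{L^{3/2}(B^{**})}+Sg(0)\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{near}, Lemma \ref{lem.avg} applies with $h=\one_{B_z^{**}}$ and $\tilde h=\one_{B(z,3r)}$. On $B(z,3r)$ we have $r(x)\ge\frac58r$, and so $r(x)^{\la-3}\le Cr^\la w_z(x)$. This gives \eqref{p1}.

By \eqref{near}, the lemma also applies with $h=w_z$ and $\tilde h=Cw_z$. From \eqref{geom} we have $r/r(x)\le\max\{1,|z|/|x|\}$. As $0\le2-\la\le2$, it follows that
\[
r(x)^{\la-3}\le r_*^{-1}r(x)^{\la-2}\le r_*^{-1}r^{\la-2}\max\{1,|z|/|x|\}^2 ,
\]
and therefore
\begin{equation}\label{far}
\int|f|\,w_z\le Cr_*^{-1}r^{\la-2}Sg(z).
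\end{equation}

Now let $B=B(z,\rho)$ be any ball. For $x\in B^*$ and $y\notin B^{**}$, the mean value theorem gives $|K_{ij}(x-y)-K_{ij}(z-y)|\le C\rho(\rho+|y-z|)^{-4}$. Together with the Calder\'on-Zygmund inequality, this yields
\[
\|G^Bf\|_{L^{3/2}(B^*)}\le C\|f\|_{L^{3/2}(B^{**})}+C\rho^2\int\frac{\rho\,|f(y)|}{(\rho+|y-z|)^4}\,dy .
\]
If $\rho=r(z)$, the last weight is $w_z$, and \eqref{far} gives \eqref{p2}. In general it is at most $C_{B,R}\,w_0$, and \eqref{far} at the origin gives \eqref{p3}.
\end{proof}

\section{A priori bounds}\label{sec4}

Theorem \ref{main} is trivial for $u_0=0$, so from now on $u_0\ne0$. We fix $R\ge1$, write $A=\|u_0\|_{F(R)}^2$, and assume $c\le1/64$. Since $\la\le2$, \eqref{TR} gives for all $t\le T_R$ and all $r\ge r_*$
\begin{equation}\label{time}
t\le r_*^2,\qquad tr^{-2}\le Cc,\qquad tr^{2\la-4}\le CcA^{-2}.
\end{equation}

Choose cut-off functions $\phi_z\in C_c^\infty(B_z^*)$ with $0\le\phi_z\le1$, $\phi_z=1$ on $B_z$, and $|\nb^j\phi_z|\le Cr(z)^{-j}$ for $j=1,2$. The energy and the flux of a local energy solution $(v,q)$ at $z$ are
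\begin{align*}
e_t(z)&=\frac1{r(z)^\la}\bigg(\sup_{s\le t}\int_{B_z}|v(s)|^2+\int_0^t\!\!\int_{B_z}|\nb v|^2\bigg),\\
J_t(z)&=\frac1{r(z)^\la}\int_0^t\bigg|\int\Big(|v|^2\Delta\phi_z+(|v|^2+2q)\,v\cdot\nb\phi_z\Big)dy\bigg|\,ds .
\end{align*}
The function $e_t$ is lower semicontinuous, hence measurable.

\begin{lem}[A priori inequalities]\label{lem.ineq}
For any local energy solution, and any $t\le T_R$ in its interval of existence,
\begin{equation}\label{key}
e_t\le C\,Se_0+2J_t,\qquad J_t\le Cc^{1/4}\Big(1+\sqrt{Se_t/A}\,\Big)Se_t\qquad\text{on }\R^3 .
\end{equation}
\end{lem}

\begin{proof}
The first inequality is \eqref{LEI} with $\phi=\phi_z$, combined with \eqref{p1} for the initial energy. For the second, let $B=B_z$, $r=r(z)$ and $E=Se_t(z)$. By \eqref{p1},
\[
\sup_{s\le t}\int_{B^{**}}|v(s)|^2+\int_0^t\!\!\int_{B^{**}}|\nb v|^2\le Cr^\la E .
\]
On $B^{**}$ we have the Gagliardo-Nirenberg inequality
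\[
\|v\|_{L^3}^3\le C\|v\|_{L^2}^{3/2}\|\nb v\|_{L^2}^{3/2}+Cr^{-3/2}\|v\|_{L^2}^3 .
\]
Integrating it in time, and using \eqref{p2} and $t\le r_*^2$, we get
\[
\int_0^t\!\!\int_{B^*}\Big(|v|^3+|G^B(v\otimes v)|^{3/2}\Big)\le C\big(t^{1/4}+tr_*^{-3/2}\big)(r^\la E)^{3/2}\le Ct^{1/4}(r^\la E)^{3/2}.
\]
Since $\int v\cdot\nb\phi_z=0$, we may replace $q$ by $G^B(v\otimes v)$ in $J_t(z)$. Young's inequality then gives
\[
J_t(z)\le Ctr^{-2}E+C\big(tr^{2\la-4}\big)^{1/4}E^{3/2},
\]
and \eqref{time} finishes the proof.
\end{proof}

We use the classical existence theorem of Leray, in the form that includes the local energy inequality; see \cite[Appendix]{CKN} and \cite{LR}.

\begin{quote}
\emph{For every divergence-free $v_0\in L^2(\R^3)$ there is a pair $(v,q)$ on $[0,\infty)$ satisfying \textup{(i)--(iii)} of Definition \ref{def.sol}, with $v\in L^\infty(0,\infty;L^2(\R^3))$, $\nb v\in L^2(\R^3\times(0,\infty))$ and $q=\partial_i\partial_j(-\Delta)^{-1}(v_iv_j)$.}
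\end{quote}

\noindent
Such a pair also satisfies (iv), with the bounded function $q_B(t)=\int_{\R^3\setminus B^{**}}K_{ij}(x_B-y)v_iv_j\,dy$. Let $u_0^k$ be the truncations of $u_0$ from Lemma \ref{lem.trunc}, and let $(u^k,q^k)$ be such solutions with data $u_0^k$. They do not depend on $R$.

\begin{thm}[A priori estimate]\label{thm.bound}
If $c$ is small enough, every $u^k$ satisfies \eqref{apriori} for every $R\ge1$, with $C_0$ independent of $c$.
\end{thm}

\begin{proof}
Let $(v,q)=(u^k,q^k)$ and $\Phi(t)=\sup_zJ_t(z)$. The function $|v|^2+|v|^3+|q|^{3/2}$ is integrable on $\R^3\times(0,T_R)$, and $r\ge\frac18$. Hence the functions $t\mapsto J_t(z)$ are equicontinuous, and $\Phi$ is continuous with $\Phi(0)=0$.

Suppose $t\le T_R$ and $\Phi(t)\le A$. Lemma \ref{lem.trunc} gives $e_0\le CA$. By Lemma \ref{lem.S} and the first inequality in \eqref{key}, $e_t\le C_0A$ with an absolute constant $C_0$. The second inequality then gives $\Phi(t)\le Cc^{1/4}A\le A/2$, if $c$ is small. So $\Phi$ takes no value in $(A/2,A]$ on $[0,T_R]$. By continuity $\Phi(T_R)\le A$, and hence $e_{T_R}\le C_0A$.
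\end{proof}

\section{Local and global existence}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(a)} and \textup{(b)}]
Let $T<T_+$, choose $R$ with $T<T_R$, and let $B$ be any ball. By Theorem \ref{thm.bound}, $u^k$ is bounded in $L^\infty(0,T;F)$ and in $L^2(0,T;H^1(B))$, hence in $L^{10/3}(B\times(0,T))$. By \eqref{p3} and Lemma \ref{lem.S}, $G^B(u^k\otimes u^k)$ is bounded in $L^{3/2}(B^*\times(0,T))$. The equation now bounds $\partial_tu^k$ in $L^{3/2}(0,T;W^{-1,3/2}(B))$.

The embeddings $H^1(B)\subset L^2(B)\subset W^{-1,3/2}(B)$ are compact. So the Aubin-Lions lemma \cite[Corollary 4]{Simon} makes $u^k$ precompact in $L^2(B\times(0,T))$ and in $C([0,T];W^{-1,3/2}(B))$. Along a diagonal subsequence, for all $B$ and all $T<T_+$,
\begin{equation}\label{conv}
\begin{gathered}
u^k\to u\ \text{ in }L^3(B\times(0,T)),\qquad\nb u^k\rightharpoonup\nb u\ \text{ in }L^2(B\times(0,T)),\\
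u^k(t)\rightharpoonup u(t)\ \text{ in }L^2(B)\ \text{ for every }t\in[0,T].
\end{gathered}
\end{equation}
The limit is weakly continuous into $L^2(B)$, and $u(0)=u_0$. By lower semicontinuity it satisfies \eqref{apriori} for every $R$.

We turn to the pressure. Let $f_k=u^k\otimes u^k-u\otimes u$, and let $g_k(x)$ be the norm of $m|f_k|(x)$ in $L^{3/2}(0,T)$. The functions $g_k$ are uniformly bounded by \eqref{apriori}, and tend to zero pointwise by \eqref{conv}. Thus $Sg_k(0)=\int w_0g_k\to0$ by dominated convergence. By \eqref{p3} and Minkowski's inequality,
\begin{equation}\label{Gconv}
G^B(u^k\otimes u^k)\to G^B(u\otimes u)\quad\text{in }L^{3/2}(B^*\times(0,T)).
\end{equation}
Let $p^k$ be $q^k$ minus its mean over $B(0,1)$. Then $(u^k,p^k)$ is still a local energy solution. If $B\supset B(0,1)$, then on $B^*$ the function $p^k$ equals $G^B(u^k\otimes u^k)$ minus its mean over $B(0,1)$. So \eqref{Gconv} shows that $p^k$ converges to some $p$ in $L^{3/2}(B^*\times(0,T))$, for all large balls and hence for all balls. For any $B$, the functions $p^k-G^B(u^k\otimes u^k)$ do not depend on $x\in B^*$ and converge in $L^{3/2}(B^*\times(0,T))$. Their limit is the function $p_B$ required in (iv).

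These convergences let us pass to the limit in the equations and in the right side of \eqref{LEI}, where $u_0^k=u_0$ on the support of $\phi(0)$ for large $k$. The left side of \eqref{LEI} is lower semicontinuous. This gives (i) and (iii). Taking $\phi$ independent of time in \eqref{LEI}, we find $\limsup_{t\to0}\int|u(t)|^2\phi\le\int|u_0|^2\phi$. With weak continuity this gives (ii), and (a) is proved.

If $\al>0$ and \eqref{vanishing} holds, then $T_R\to\infty$ by \eqref{TR}. The rest of (b) is Lemma \ref{lem.large}.
\end{proof}

\section{Continuity in time}\label{sec6}

Taking the supremum in \eqref{key} gave the a priori bound. Taking the upper limit as $|z|\to\infty$ shows that spatial decay persists, as it does for $\al=0$ in \cite{LR,KiSe}.

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(c)}]
Let $T<T_R$, and apply Lemma \ref{lem.ineq} to $(u,p)$. We have $e_T\le C_0A$. Also $e_0(z)\to0$ as $|z|\to\infty$, because this holds for data in $C_c^\infty$ and $u_0\in\mathring F$. By \eqref{key} and Lemma \ref{lem.S}, the finite number $\ell=\limsup_{|z|\to\infty}e_T(z)$ satisfies $\ell\le Cc^{1/4}\ell$. So $\ell=0$, provided the absolute constant $c$ was chosen small enough.

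For $N>2R$, any ball $B_z$ not contained in $B(0,N)$ has $|z|\ge N/2$. Therefore $\one_{B(0,N)}u\to u$ in $F$ as $N\to\infty$, uniformly on $[0,T]$. Since $L^2(\R^3)$ embeds continuously in $\mathring F$, each $\one_{B(0,N)}u$ is weakly continuous into $\mathring F$, and is continuous in norm wherever $u$ is continuous into $L^2_\loc$. Both properties pass to the uniform limit.

Continuity into $L^2_\loc$ at $t=0$ is part of (ii). For the other times, we recall the usual argument. Take a nonnegative $\phi\in C_c^\infty(\R^3)$ and set
\[
g(t)=\int|u(t)|^2\phi-\int_0^t\!\!\int\Big(|u|^2\Delta\phi+(|u|^2+2p)\,u\cdot\nb\phi\Big).
\]
By \eqref{LEI}, $g'\le0$ in distributions, so $g$ agrees almost everywhere with a nonincreasing function $\tilde g$. At almost every $t_0$, the function $\tilde g$ is continuous and $\tilde g(t_0)=g(t_0)$. Weak continuity makes $g$ lower semicontinuous, so $g(t)\le\tilde g(t_0-\delta)$ for $|t-t_0|<\delta$. Hence $\limsup_{t\to t_0}g(t)\le g(t_0)$, and $\sqrt\phi\,u$ is continuous into $L^2$ at $t_0$. It remains to let $\phi$ run through a sequence of cut-off functions exhausting $\R^3$.
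\end{proof}

\end{document}
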